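# Entropy contraction for nonlinear Ising dynamics up to the uniqueness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the nonlinear Glauber and block dynamics of Caputo and Sinclair, in which two independent Ising configurations with the same law exchange spins. Their rapid convergence was known for sufficiently weak interactions. We extend it to the whole tree uniqueness region, to the whole subcritical phase of the ferromagnet on $\mathbb Z^d$, and to all interactions of spectral width less than one. On $n$ sites, one step contracts the relative entropy by a factor $1-c/n$ for the Glauber dynamics and $1-c$ for the block dynamics. On graphs of bounded degree we also find the optimal dependence of $c$ on the conserved marginals. We freeze the nonlinearity at the current law and use a functional inequality for the resulting linear reversible chain. Beyond the uniqueness threshold, the Glauber contraction rate is exponentially small on random regular graphs. For the Curie–Weiss model at low temperature, convergence itself takes exponential time.

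## 1 Introduction

Few tools are available for estimating how fast a nonlinear Markov evolution on a large finite set converges. For spin systems, two such evolutions were studied by Caputo and Sinclair [6, 7] as discrete analogues of the Boltzmann equation. Their quantitative theory has been confined to weak interactions. We aim to carry it up to the phase transition.

We first recall the construction of [7]. Let $V$ be a set of $n\ge2$ sites, let $\Omega=\{-1,1\}^V$, and let $J$ be a symmetric $V\times V$ matrix with zero diagonal. For $h\in\mathbb R^V$, the Ising measure is
$$\mu_{J,h}(\sigma)\propto\exp\Big(\tfrac12\langle\sigma,J\sigma\rangle+\langle h,\sigma\rangle\Big),\qquad\sigma\in\Omega .$$
We write $\mu_h$ when $J$ is understood, and $p[f]$ for the integral of $f$ under $p$.

For $\Lambda\subset V$, let $Q_\Lambda$ be the following Markov kernel on $\Omega^2$. From $(\sigma,\sigma')$, it draws a pair from $\mu_h\otimes\mu_h$, conditioned to have the same sum $\sigma+\sigma'$ and the same spins outside $\Lambda$. This kernel does not depend on $h$. For a probability $p$ on $\Omega$, let $T_\Lambda p$ be the first marginal of $(p\otimes p)Q_\Lambda$. The *nonlinear Glauber dynamics* and the *nonlinear block dynamics* iterate the quadratic maps
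$$T_{\rm G}:=\frac1n\sum_{x\in V}T_{\{x\}},\qquad T_{\rm B}:=T_V .$$

Both conserve every one-site marginal. We always assume that
$$\epsilon(p):=\min_{x\in V,\ a=\pm1}p(\sigma_x=a)>0 .$$
Exactly one of the measures $\mu_h$ then has the marginals of $p$. We denote it by $\pi_p$ and set
$$\mathcal I(p):=H(p\,|\,\pi_p),\qquad H(p\,|\,\mu):=p[\log(p/\mu)].$$

For $J=0$ these are recombination models from population genetics, whose convergence times were determined by Rabani, Rabinovich and Sinclair [17]. Caputo and Sinclair [6] proved an entropy production inequality with constant of order $1/n$ in that case, and conjectured its analogue for the Ising model at high temperature. In [7] they proved convergence to $\pi_p$ for every $J$. They also obtained convergence times $O(n\log n)$ and $O(\log n)$ in total variation, provided that
$$b:=\max_x\sum_y|J_{xy}|$$
is below a small absolute constant. Caputo and Morellini [5] later used Kac's programme to prove exponential decay of entropy for continuous-time spin exchanges, again for sufficiently weak interactions.

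The usual linear Glauber dynamics is fast up to the uniqueness threshold [16, 8]. To our knowledge, it has remained open whether the same is true of the nonlinear dynamics. One difficulty is that two replicas conditioned on $\sigma+\sigma'=0$ form an Ising model with interaction $2J$. The exchange process of a fixed pair can therefore be slow well inside the uniqueness region.

Our approach has a parallel in the work of Le and Miclo [15] on swarm algorithms. In their Theorem 5.3, the dissipation of a nonlinear flow is read as the Dirichlet form of a linear generator, frozen at the current state. The reversible measure of that generator depends on the state and is not the equilibrium. Its functional inequality can nevertheless be used, thanks to the conservation law. In our setting the frozen chain is reversible for an Ising measure with state-dependent fields, and the $n$ conserved marginals make the change of fields harmless.

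Let $\lambda$ be the difference between the largest and smallest eigenvalues of $J$, so that $\|J\|\le\lambda\le2b$. For $t\in[0,1]$ put
$$\chi_t:=\sup_{h}\|\mathrm{Cov}_{\mu_{tJ,h}}(\sigma)\|,\qquad\chi:=\sup_{t\in[0,1]}\chi_t,\qquad K:=\exp\Big(\lambda\int_0^1\chi_t\,dt\Big),$$
where $\|\cdot\|$ is the operator norm. Our main result is the following.

**Theorem 1.1.** *There is $c>0$, depending only on upper bounds for $\lambda$, $\chi$ and $1/\epsilon(p)$, such that*
$$\mathcal I(T_{\rm G}p)\le\Big(1-\frac cn\Big)\mathcal I(p),\qquad\mathcal I(T_{\rm B}p)\le(1-c)\,\mathcal I(p).$$

The convergence times $O(n\log n)$ and $O(\log n)$ follow. The quantities $\lambda$, $\chi$ and $K$ are bounded independently of $n$ in each of the following cases, when the strict inequality holds with a fixed margin.

- **(a)** The graph $\{xy:J_{xy}\neq0\}$ has maximal degree at most $\Delta$, where $\Delta\ge3$, and $|J_{xy}|\le\beta$ with $(\Delta-1)\tanh\beta<1$. This is the tree uniqueness region.
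- **(b)** $b<1$.
- **(c)** $\lambda<1$. This includes the Curie–Weiss model for $\beta<1$ and, with high probability, the Sherrington–Kirkpatrick model for $\beta<1/4$.
- **(d)** $J$ is the nearest-neighbour ferromagnetic interaction on a finite subset of $\mathbb Z^d$, with $\beta<\beta_c(d)$.

For summable interactions we can say more about the role of the marginals.

**Theorem 1.2.** *(i) For every $p$,*
$$\mathcal I(T_{\rm G}p)\le\Big(1-\frac{e^{-8b}}{4Kn}\Big)\mathcal I(p).$$
*(ii) If the interaction graph has maximal degree at most $\Delta$, then*
$$\mathcal I(T_{\rm B}p)\le\Big(1-\frac{e^{-4b}}{16(\Delta+1)K\log(1/\epsilon(p))}\Big)\mathcal I(p).$$

Part (i) gives the inequality conjectured in [6], uniformly in the fields, throughout (a), (b) and (d). The logarithm in (ii) cannot be removed, even for $J=0$ (Remark 5.5). Finally, the thresholds are sharp for the Glauber dynamics.

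**Theorem 1.3.** *(i) Let $\Delta\ge3$ and $(\Delta-1)\tanh\beta>1$. Let $J$ be $\beta$ times the adjacency matrix of a uniformly random $\Delta$-regular graph. There is $c>0$ such that, with probability tending to one, some $p$ satisfies $\mathcal I(T_{\rm G}p)>(1-e^{-cn})\mathcal I(p)$.*

*(ii) Let $J_{xy}=\beta/n$ for $x\ne y$, with $\beta>1$. There are $c>0$ and initial laws $p=p^{(n)}$ such that*
$$\min_{t\le e^{cn}}\|T_{\rm G}^tp-\pi_p\|_{\rm TV}\longrightarrow1\qquad\text{as }n\to\infty .$$

The plan is as follows. Section 2 collects known linear inequalities, and Section 3 describes the Lyapunov structure of the dynamics. Section 4 constructs the frozen chain and proves Theorem 1.2(i). Section 5 freezes the collision partner inside the dissipation, which yields Theorems 1.1 and 1.2(ii). Section 6 proves Theorem 1.3. Two appendices give proofs for Section 2.

## 2 Entropy factorisation for Ising measures

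### 2.1 Entropic notions

For $t\in\mathbb R$, let $\gamma_t(a):=e^{at}/(2\cosh t)$, a probability on $a\in\{-1,1\}$. Under $\mu_h$, the law of $\sigma_x$ given the other spins $\sigma_{-x}$ is $\gamma_{(J\sigma)_x+h_x}$.

**Definition 2.1 (Conditional relative entropy).** Given two laws $P$ and $R$ of a pair $(U,W)$, set
$$\mathsf H(U\,|\,W):=\mathbb E_P\,H\big(\mathrm{Law}_P(U|W)\,\big|\,\mathrm{Law}_R(U|W)\big)\ge0 .$$

We use three standard facts. The second follows from the convexity of $H(\cdot|\mu)$.

- **(E1)** $\mathsf H(U,U'|W)=\mathsf H(U|W)+\mathsf H(U'|U,W)$.
- **(E2)** If $\mathrm{Law}_R(U|W,W')=\mathrm{Law}_R(U|W)$, then $\mathsf H(U|W,W')\ge\mathsf H(U|W)$.
- **(E3)** $p[f]\le H(p|\mu)+\log\mu[e^f]$.

Throughout, $\sigma$ has law $p$ under $P$ and law $\mu_h$ under $R$. An *observation* is a random variable drawn from $\sigma$ by one fixed Markov kernel under both $P$ and $R$. Primes denote an independent copy of $\sigma$ together with its observations.

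**Definition 2.2 (Gaussian observation).** Let $\tilde J:=J-\lambda_{\min}(J)\,\mathrm{Id}$, a positive semidefinite matrix of norm $\lambda$. With $g$ an independent standard Gaussian vector, set
$$Y:=\tilde J\sigma+\tilde J^{1/2}g .$$

By Bayes' formula, under $R$ and given $Y$, the spins are independent with laws $\gamma_{Y_x+h_x}$.

### 2.2 Linear inequalities

The next result is the stochastic localisation estimate of Chen and Eldan [8]; see also [2, 4]. It matters here that $K$ does not depend on the fields. Appendix A proves it in the form we need.

**Theorem 2.3.** *For all $p$ and $h$, and every partition $(V_j)$ of $V$,*
$$H(p|\mu_h)\le K\,\mathsf H(\sigma|Y)\le K\sum_j\mathsf H(\sigma_{V_j}|\sigma_{V\setminus V_j}).$$

The Hessian of $y\mapsto\log\mu_{tJ,h}[e^{\langle y,\sigma\rangle}]$ is the covariance of $\mu_{tJ,h+y}$. Therefore $\nu=\mu_{tJ,h}$ satisfies
$$\log\nu\big[e^{\langle y,\sigma-\nu[\sigma]\rangle}\big]\le\chi_t|y|^2/2,\qquad y\in\mathbb R^V.\tag{2.1}$$

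Cases (a)–(d) rest on the following known covariance bounds.

For (a) and (b), Weitz's recursion [18] gives, as recalled in Appendix B,
$$|\mathrm{Cov}_{\mu_{J,h}}(\sigma_x,\sigma_y)|\le\sum_{\omega}\prod_{e\in\omega}\tanh|J_e|,\tag{2.2}$$
where $\omega$ runs over the self-avoiding paths from $x$ to $y$. Summing over $y$ gives $\chi_t\le2/(1-(\Delta-1)\tanh(t\beta))$ in case (a), and $\chi\le1/(1-b)$ in case (b).

For (c), Eldan, Koehler and Zeitouni [12] proved that, when $\lambda<1$,
$$(1-\lambda)\mathrm{Var}_{\mu_h}(f)\le\sum_x\mu_h[\mathrm{Var}(f|\sigma_{-x})]$$
for all $h$ and $f$; see also [3]. Applied to $tJ$ and linear $f$, this gives $\chi_t\le1/(1-t\lambda)$.

For (d), Ding, Song and Sun [10] proved that $\mathrm{Cov}_{\mu_{J,h}}(\sigma_x,\sigma_y)\le\mu_{J,0}[\sigma_x\sigma_y]$ for every $h$, when $J$ has nonnegative entries. Together with the FKG and Griffiths inequalities, this bounds $\chi$ by the zero-field susceptibility of $\mathbb Z^d$. The latter is finite for $\beta<\beta_c(d)$ by [1].

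## 3 Presentation of the dynamics

### 3.1 The stationary measure

Up to a constant, $H(p|\mu_h)$ equals $\log\mu_0[e^{\langle h,\sigma\rangle}]-\langle h,p[\sigma]\rangle$. This function of $h$ is strictly convex, and it is coercive because $\epsilon(p)>0$. Its unique critical point is characterised by $\mu_h[\sigma]=p[\sigma]$. Hence $\pi_p$ is well defined and
$$\mathcal I(p)=\min_hH(p|\mu_h).\tag{3.1}$$

Let $\nu\propto e^{\langle h,\sigma\rangle}$ be the product of the marginals of $p$. Then $H(p|\nu)\le n\log2$ and $|\log(\nu/\mu_h)|\le\lambda n/2$. By (3.1),
$$\mathcal I(p)\le n(1+\lambda).\tag{3.2}$$

### 3.2 Collision kernels and change of fields

**Definition 3.1 (Collision kernel).** A Markov kernel $Q$ on $\Omega^2$ is a collision kernel if it preserves $s:=\sigma+\sigma'$, commutes with the interchange of $\sigma$ and $\sigma'$, and is reversible for $\mu_0\otimes\mu_0$.

Each $Q_\Lambda$ is a collision kernel. Its dissipation is
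$$\mathcal G_\Lambda(p):=\mathsf H(\sigma_\Lambda\,|\,s,\sigma_{V\setminus\Lambda}),$$
which does not depend on $h$.

**Lemma 3.2.** *Let $Q$ be a collision kernel and let $Tp$ be the first marginal of $(p\otimes p)Q$. Then $\pi_{Tp}=\pi_p$, and for every $h$,*
$$\mathcal I(p)-\mathcal I(Tp)=H(p|\mu_h)-H(Tp|\mu_h)\ge0.\tag{3.3}$$
*Moreover,*
$$\mathcal I(p)-\mathcal I(T_{\rm B}p)\ge\frac12\mathcal G_V(p),\qquad\mathcal I(p)-\mathcal I(T_{\rm G}p)\ge\frac1{2n}\sum_x\mathcal G_{\{x\}}(p).\tag{3.4}$$

*Proof.* By symmetry, both marginals of $(p\otimes p)Q$ equal $Tp$. Since $s$ is preserved, $(Tp)[\sigma]=p[\sigma]$, so $\pi_{Tp}=\pi_p$. The function $\log(\mu_h/\pi_p)$ is affine in $\sigma$, so it has the same integral under $p$ and $Tp$. This proves the equality in (3.3).

The density of $\mu_h^{\otimes2}$ with respect to $\mu_0^{\otimes2}$ is a function of $s$. Thus $Q$ leaves $\mu_h^{\otimes2}$ invariant. Superadditivity of entropy relative to a product measure, followed by data processing, gives
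$$2H(Tp|\mu_h)\le H(p^{\otimes2}Q\,|\,\mu_h^{\otimes2})\le H(p^{\otimes2}|\mu_h^{\otimes2})=2H(p|\mu_h).$$
For $Q=Q_\Lambda$, the gap in the second inequality is $\mathcal G_\Lambda(p)$, by (E1). This proves (3.4) for $T_{\rm B}$. For $T_{\rm G}$, average over $x$ and use the convexity of $H(\cdot|\pi_p)$. ∎

Since (3.3) holds for every $h$, we may choose the fields afresh at each step, as a function of the current law.

## 4 The single-site situation

### 4.1 A frozen Markov representation

Given $p$, define the *frozen fields* $h=h(p)$ by
$$B_x(a):=p\big[\mathbf 1_{\sigma_x=a}\,e^{-a(J\sigma)_x}\big]>0,\qquad h_x:=\frac12\log\frac{B_x(1)}{B_x(-1)} .$$
Set $\kappa:=e^{-4b}/2$.

**Proposition 4.1.** *For each $x$ there are collision kernels $Q^0$ and $Q^1$ such that $Q_{\{x\}}=\kappa Q^0+(1-\kappa)Q^1$, with the following property. For every $p$, the first marginal of $(p\otimes p)Q^0$ is obtained by drawing $\sigma$ from $p$ and then, with a probability $r(\sigma_{-x})\in[\kappa,1/2]$, resampling $\sigma_x$ from $\mu_{h(p)}(\cdot|\sigma_{-x})$.*

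*Proof.* Write $m=(J\sigma)_x$ and $m'=(J\sigma')_x$. These lie in $[-b,b]$ and do not depend on the spins at $x$. The kernel $Q_{\{x\}}$ does nothing if $\sigma_x=\sigma'_x$. If $(\sigma_x,\sigma_x')=(-a,a)$, it swaps the two spins with probability
$$\alpha=\gamma_{m-m'}(a)=\frac{e^{a(m-m')}}{2\cosh(m-m')} .$$
Define $Q^0$ and $Q^1$ in the same way, with swap probabilities
$$\alpha^0:=\tfrac12e^{-2b}e^{a(m-m')},\qquad\alpha^1:=\frac{\alpha-\kappa\alpha^0}{1-\kappa}.$$
Both belong to $[0,1]$, because $\alpha^0\le\alpha\le1-\kappa$.

Each of them is $e^{a(m-m')}$ times a symmetric function of $(m,m')$. Given the other spins, the weight of $(-a,a)$ under $\mu_0^{\otimes2}$ is proportional to $e^{-a(m-m')}$, so detailed balance holds. Interchanging the replicas maps $(a,m,m')$ to $(-a,m',m)$, which leaves $\alpha^0$ and $\alpha^1$ unchanged. Hence $Q^0$ and $Q^1$ are collision kernels.

Now average over $\sigma'\sim p$. Under $Q^0$, the spin $\sigma_x$ jumps from $-a$ to $a$ with probability
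$$\tfrac12e^{-2b}e^{am}B_x(a)=r\,\gamma_{m+h_x}(a),\qquad r:=\tfrac12e^{-2b}\big(e^mB_x(1)+e^{-m}B_x(-1)\big).$$
The last bracket lies in $[e^{-2b},e^{2b}]$, so $r\in[\kappa,1/2]$. ∎

### 4.2 The functional inequality and convergence

*Proof of Theorem 1.2(i).* Take $h=h(p)$ and fix $x$. Let $T^0$ and $T^1$ be the maps associated with $Q^0$ and $Q^1$.

Passing from $p$ to $T^0p$ leaves the law of $\sigma_{-x}$ unchanged. It replaces the conditional law $u$ of $\sigma_x$ by $(1-r)u+r\mu_h(\cdot|\sigma_{-x})$. By (E1) and convexity,
$$H(T^0p|\mu_h)\le H(p|\mu_h)-\kappa\,\mathsf H(\sigma_x|\sigma_{-x}).$$
By (3.3), $H(T^1p|\mu_h)\le H(p|\mu_h)$. Convexity then gives
$$H(T_{\{x\}}p|\mu_h)\le H(p|\mu_h)-\kappa^2\,\mathsf H(\sigma_x|\sigma_{-x}).$$
Average over $x$, and apply in turn (3.3), Theorem 2.3 and (3.1):
$$\mathcal I(p)-\mathcal I(T_{\rm G}p)\ge\frac{\kappa^2}n\sum_x\mathsf H(\sigma_x|\sigma_{-x})\ge\frac{\kappa^2}{Kn}H(p|\mu_h)\ge\frac{\kappa^2}{Kn}\mathcal I(p).\qquad∎$$

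**Corollary 4.2.** *Let $\rho:=e^{-8b}/(4Kn)$. For every $p$ and $t\in\mathbb N$,*
$$\|T_{\rm G}^tp-\pi_p\|_{\rm TV}^2\le n(1+\lambda)e^{-\rho t}.$$
*The solution of $\dot p_t=T_{\rm G}p_t-p_t$ satisfies $\mathcal I(p_t)\le e^{-\rho t}\mathcal I(p_0)$.*

*Proof.* The first claim follows from Pinsker's inequality and (3.2). For $\tau\in[0,1]$, convexity gives $\mathcal I((1-\tau)p+\tau T_{\rm G}p)\le(1-\tau\rho)\mathcal I(p)$. The Euler scheme converges to the flow as $\tau\to0$, and $H(\cdot|\pi_{p_0})$ is continuous. ∎

The same argument applies to every contraction estimate in this paper, since $\epsilon(p)$ is conserved.

**Remark 4.3.** Consider the critical cases: $(\Delta-1)\tanh\beta=1$ in (a), or the Curie–Weiss model at $\beta=1$. Section 2.2 and the trivial bound $\chi_t\le n$ give $\chi_t\le\min\{n,C/(1-t)\}$. So $K$ is polynomial in $n$, and so is the convergence time of $T_{\rm G}$.

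## 5 The block situation

A block collision involves all sites at once, so we freeze the partner inside the dissipation instead of inside the kernel. This also handles $T_{\rm G}$ without a bound on $b$.

### 5.1 A functional inequality at one site

Let $X\in\{-1,1\}$ be a spin, $\xi$ a random environment, and $m$ a square-integrable function of $\xi$. Write $u_a=\mathbb P(X=a|\xi)$. With $(X',\xi')$ an independent copy, set
$$D:=\mathbb E\Big[\mathbf 1_{X\ne X'}\,H\big(\mathrm{Law}(X\,|\,X+X',\xi,\xi')\,\big|\,\gamma_{m-m'}\big)\Big],$$
$$F(t):=\mathbb E\,H(u|\gamma_{m+t}),\qquad F^*:=\inf_{t\in\mathbb R}F(t).$$
Adding a constant to $m$ changes neither $D$ nor $F^*$.

**Proposition 5.1.** *Suppose that $\mathbb P(X=a)\ge\epsilon>0$ for $a=\pm1$, and let $v=\mathrm{Var}(m)$.*

1. *$D\ge\epsilon\,e^{-2\sqrt{v/\epsilon}}F^*$.*
2. *If $|m|\le b$, then $D\ge e^{-4b}F^*/(8\log(1/\epsilon))$.*
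3. *$F^*\le\log2+2\sqrt v$.*

*Proof.* For weights $w_\pm>0$ and values $g_\pm\ge0$, define
$$\mathrm{Ent}_w(g):=\inf_{c>0}\sum_aw_a\Big(g_a\log\frac{g_a}c-g_a+c\Big).$$
This equals $\sum_aw_ag_a$ times the relative entropy of the normalisation of $wg$ with respect to that of $w$. It is homogeneous of degree one in $w$ and in $g$, and convex in $g$. It is also nondecreasing in each $w_a$, which is the observation behind the Holley–Stroock perturbation lemma [14].

Put $w_a=e^{am}$ and $f_a=u_a/w_a$. Given $(\xi,\xi')$, the event $\{X=a,\,X'=-a\}$ has probability $(w_aw'_{-a})(f_af'_{-a})$. Hence
$$D=\mathbb E\,\mathrm{Ent}_{(w_aw'_{-a})_a}\big((f_af'_{-a})_a\big)\ge\mathbb E\,\mathrm{Ent}_w\big((f_a\,e^{-|m'|}f'_{-a})_a\big),$$
where we used $w'_{-a}\ge e^{-|m'|}$. Define
$$A_a:=\mathbb E[e^{-|m|}f_a]=\mathbb E[\mathbf 1_{X=a}e^{-am-|m|}],\qquad g_a:=\frac{f_a}{A_a},\qquad t:=\frac12\log\frac{A_+}{A_-}.$$
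Jensen's inequality in the variable $\xi'$ gives
$$D\ge\mathbb E\,\mathrm{Ent}_w\big((f_aA_{-a})_a\big)=A_+A_-\,\mathbb E\,\mathrm{Ent}_w(g).\tag{5.1}$$
We have $w_aA_ag_a=u_a$, and $w_aA_a$ is proportional to $\gamma_{m+t}(a)$. Therefore
$$F(t)=\mathbb E\,\mathrm{Ent}_{wA}(g).\tag{5.2}$$

(1) Assume $\mathbb Em=0$. Since $\mathrm{Ent}_{wA}\le\max(A_+,A_-)\,\mathrm{Ent}_w$, (5.1) and (5.2) give $D\ge\min(A_+,A_-)F^*$. By the Jensen and Cauchy–Schwarz inequalities,
$$A_a\ge\epsilon\exp\big(-2\,\mathbb E[\,|m|\mid X=a]\big)\ge\epsilon\,e^{-2\sqrt{v/\epsilon}}.$$

(2) Let $\theta(x,y)=(x-y)/(\log x-\log y)$ be the logarithmic mean, and let $\delta=(\sqrt{g_+}-\sqrt{g_-})^2$. For all positive weights $W$,
$$\frac{W_+W_-}{W_++W_-}\,\delta\le\mathrm{Ent}_W(g)\le\frac{W_+W_-}{\theta(W_+,W_-)}\,\delta .$$
After normalising $W$, the left inequality is $\mathrm{Var}(\sqrt g)\le\mathrm{Ent}(g)$. The right one is the sharp two-point logarithmic Sobolev inequality [9].

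Apply the left inequality to $w$ and the right one to $wA$. Since $w_+w_-=1$ and $w_++w_-\le2e^b$, we get
$$A_+A_-\,\mathrm{Ent}_w(g)\ge\tfrac12e^{-b}\,\theta(w_+A_+,w_-A_-)\,\mathrm{Ent}_{wA}(g).$$
Now $w_aA_a\ge e^{-3b}\mathbb P(X=a)$, and $\theta$ is increasing and homogeneous. With $q=\min_a\mathbb P(X=a)\ge\epsilon$, it follows that $D\ge\frac12e^{-4b}\theta(q,1-q)F^*$.

It remains to check that $\theta(q,1-q)\ge1/(4\log(1/q))$. For $q\le1/4$ this is immediate from the definition. For $1/4\le q\le1/2$ it follows from $\theta(q,1-q)\ge\sqrt{q(1-q)}\ge\sqrt3/4$.

(3) We have $H(u|\gamma_y)\le-\sum_au_a\log\gamma_y(a)\le\log2+2|y|$. Take $y=m-\mathbb Em$. ∎

### 5.2 From blocks to sites

Let $\Lambda\subset V$, and let $\zeta$ be an observation with the following two properties:

- $\zeta$ determines $\sigma_{V\setminus\Lambda}$;
- under $R$ and given $\zeta$, the spins in $\Lambda$ are independent with laws $\gamma_{m_x(\zeta)+h_x}$, where the functions $m_x$ do not depend on $h$.

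Order $\Lambda$ and put $\xi_x=(\zeta,(\sigma_y)_{y\in\Lambda,\,y<x})$. Let $D_x$, $F_x$ and $F_x^*$ be the quantities of Section 5.1 for $(\sigma_x,\xi_x,m_x)$ under $P$.

**Lemma 5.2.** *In this setting,*
$$\mathsf H(\sigma_\Lambda|\zeta)=\sum_{x\in\Lambda}F_x(h_x),\qquad\mathcal G_V(p)\ge\sum_{x\in\Lambda}D_x .$$

*Proof.* The identity is (E1).

The law of $(\zeta,\zeta')$ given $(\sigma,s)$ is the same under $P$ and $R$. Using (E1) and $\sigma'=s-\sigma$, we obtain
$$\mathcal G_V(p)=\mathsf H(\sigma,\zeta,\zeta'|s)\ge\mathsf H(\sigma_\Lambda|s,\zeta,\zeta')=\sum_{x\in\Lambda}\mathsf H(\sigma_x|s,\xi_x,\xi'_x).$$
Under $R$ and given $(\zeta,\zeta')$, the pairs $(\sigma_y,\sigma'_y)$ are independent. So the $R$-law of $\sigma_x$ given $(s,\xi_x,\xi_x')$ depends only on $(s_x,\zeta,\zeta')$. It is $\gamma_{m_x-m'_x}$ when $s_x=0$, and a Dirac mass otherwise. By (E2), the term indexed by $x$ is at least $\mathsf H(\sigma_x|s_x,\xi_x,\xi'_x)=D_x$. ∎

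Proposition 5.1(1) is weak at sites whose local field has a large variance. The next lemma controls those sites by the entropy itself.

**Lemma 5.3.** *Let $m=J\sigma$ or $m=Y$, let $v_x=\mathrm{Var}_P(m_x)$, and put $C_0:=4\lambda^2\chi+\lambda$. For every $S\subset V$,*
$$\sum_{x\in S}v_x\le C_0\big(\mathcal I(p)+|S|\big).$$

*Proof.* We may assume $\lambda>0$. Let $N$ be $J$ in the first case and $\tilde J$ in the second. Let $W\in\mathbb R^S$ be the restriction to $S$ of $N(\sigma-p[\sigma])$.

Since $p[\sigma]=\pi_p[\sigma]$ and $\|N\|\le\lambda$, (2.1) gives $\pi_p[e^{\langle y,W\rangle}]\le e^{\lambda^2\chi|y|^2/2}$. Take $y=g/\sqrt{2\lambda^2\chi}$ and integrate over a standard Gaussian $g\in\mathbb R^S$:
$$\pi_p\big[e^{|W|^2/(4\lambda^2\chi)}\big]\le2^{|S|/2}.$$
By (E3), $p[|W|^2]\le4\lambda^2\chi(\mathcal I(p)+|S|)$. When $m=Y$, the independent noise adds $\tilde J_{xx}\le\lambda$ to each variance. ∎

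### 5.3 Convergence

*Proof of Theorem 1.1.* We treat the two dynamics together.

For $T_{\rm B}$, use Lemma 5.2 with $\Lambda=V$, $\zeta=Y$ and $m=Y$. By (3.4),
$$\mathcal I(p)-\mathcal I(T_{\rm B}p)\ge\frac12\sum_xD_x .$$
For $T_{\rm G}$, define $D_x$ and $F_x$ from $\xi_x=\sigma_{-x}$ and $m=J\sigma$. Then $D_x=\mathcal G_{\{x\}}(p)$ and $F_x(h_x)=\mathsf H(\sigma_x|\sigma_{-x})$. By (3.4),
$$\mathcal I(p)-\mathcal I(T_{\rm G}p)\ge\frac1{2n}\sum_xD_x .$$

In both cases, (3.1) and Theorem 2.3 give $\mathcal I(p)\le K\sum_xF_x(h_x)$ for every $h$. Each field occurs in only one term, so
$$\mathcal I(p)\le K\sum_xF_x^*.\tag{5.3}$$

Let $L:=1+12KC_0$ and $S:=\{x:v_x>L^2\}$. Since $L^2\ge2C_0$, we have $C_0|S|\le\frac12\sum_Sv_x$. Lemma 5.3 then gives $\sum_Sv_x\le2C_0\mathcal I(p)$. By Proposition 5.1(3),
$$K\sum_{x\in S}F_x^*\le3K\sum_{x\in S}\sqrt{v_x}\le\frac{3K}L\sum_{x\in S}v_x\le\frac12\mathcal I(p).$$
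Absorb this term in (5.3), and apply Proposition 5.1(1) at the other sites with $\epsilon=\epsilon(p)$. We obtain
$$\frac12\sum_xD_x\ge c\,\mathcal I(p),\qquad c:=\frac{\epsilon}{4K}\,e^{-2L/\sqrt\epsilon}.$$
Since $K\le e^{\lambda\chi}$, this constant has a lower bound of the announced form. ∎

*Proof of Theorem 1.2(ii).* Partition $V$ into at most $\Delta+1$ independent sets $V_j$. Apply Lemma 5.2 to each of them, with $\Lambda=V_j$, $\zeta=\sigma_{V\setminus V_j}$ and $m_x=(J\sigma)_x$. This defines $D_x$ and $F_x$ at every site.

Theorem 2.3 for this partition again gives (5.3). Lemma 5.2 and (3.4) give
$$\sum_xD_x\le(\Delta+1)\,\mathcal G_V(p)\le2(\Delta+1)\big(\mathcal I(p)-\mathcal I(T_{\rm B}p)\big).\tag{5.4}$$
Since $|m_x|\le b$, Proposition 5.1(2) completes the proof. ∎

**Corollary 5.4.** *In the setting of Theorem 1.2(ii), there is $C=C(\Delta,b,K)$ such that $\mathcal I(T_{\rm B}^tp)\le\delta$ for all $\delta\in(0,1]$ and $t\ge C\log^2(n/\delta)$, whatever the marginals of $p$.*

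*Proof.* Keep the notation of the last proof, and let $\eta\in(0,1/2]$. Suppose that $q:=p(\sigma_x=1)<\eta$, and choose $h_x$ with $e^{2h_x}=q$. Then
$$F_x^*\le-\mathbb E\log\gamma_{m_x+h_x}(\sigma_x)\le q\big(\log(2/q)+2b+e^{2b}\big)\le C_b\sqrt\eta .$$
The case $p(\sigma_x=-1)<\eta$ is symmetric. At all other sites, use Proposition 5.1(2) with $\epsilon=\eta$. By (5.3) and (5.4), there is $C_1=C_1(\Delta,b,K)\ge1$ such that
$$\mathcal I(p)\le C_1\log(1/\eta)\big(\mathcal I(p)-\mathcal I(T_{\rm B}p)\big)+C_1n\sqrt\eta .$$
Take $\sqrt\eta=\delta/(2C_1n)$. As long as $\mathcal I\ge\delta$, each step multiplies it by at most $1-1/(2C_1\log(1/\eta))$. The claim follows from (3.2). ∎

**Remark 5.5.** Let $J=0$, and let $p$ put mass $\epsilon\le1/2$ on the all-plus configuration and mass $1-\epsilon$ on the all-minus one. Then $\mathcal I(p)=(n-1)\mathsf h$, where $\mathsf h\ge\epsilon\log(1/\epsilon)$ is the binary entropy of $\epsilon$. Here the decrease of $\mathcal I$ equals the increase of Shannon entropy. The Shannon entropy of $T_{\rm B}p$ is at most $2\mathsf h+2\epsilon n\log2$. Consequently,
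$$1-\frac{\mathcal I(T_{\rm B}p)}{\mathcal I(p)}\le\frac1{n-1}+\frac{4\log2}{\log(1/\epsilon)} .$$
No rate independent of $n$ can therefore have a better order in $\epsilon$ than that of Theorem 1.2(ii).

## 6 The low-temperature situation

### 6.1 An upper bound for the contraction rate

Let
$$\mathcal E(f):=\frac1n\sum_x\mu_0[\mathrm{Var}(f|\sigma_{-x})],\qquad\mathrm{gap}:=\inf_f\frac{\mathcal E(f)}{\mathrm{Var}_{\mu_0}(f)}$$
be the Dirichlet form and the spectral gap of the linear Glauber dynamics at zero field.

**Proposition 6.1.** *Let $\rho\in(0,1]$. If $\mathcal I(T_{\rm G}p)\le(1-\rho)\mathcal I(p)$ for all $p$, then $\rho\le8e^{2b}n^2\,\mathrm{gap}$.*

*Proof.* Decompose $f=g+\ell$ in $L^2(\mu_0)$, where $\ell$ is affine and $g$ is orthogonal to all affine functions. Write $\hat g(\sigma,\sigma')=g(\sigma)+g(\sigma')$, and define $\hat f$ and $\hat\ell$ likewise. Put $Q=\frac1n\sum_xQ_{\{x\}}$.

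For small $\tau$, the law $p=(1+\tau g)\mu_0$ has $\pi_p=\mu_0$. By reversibility,
$$T_{\rm G}p=(1+\tau\mathcal Lg+O(\tau^2))\mu_0,\qquad\mathcal Lg(\sigma):=\mu_0[Q\hat g(\sigma,\cdot)].$$
At order $\tau^2$, the hypothesis gives $\|\mathcal Lg\|^2\le(1-\rho)\|g\|^2$. Using $Q\hat\ell=\hat\ell$, we deduce
$$\rho\|g\|^2\le2\langle g,g-\mathcal Lg\rangle=\langle\hat g,(1-Q)\hat g\rangle=\langle\hat f,(1-Q)\hat f\rangle\le2\mathcal E(f).$$
The last step holds because $Q_{\{x\}}$ is a conditional expectation, with respect to a $\sigma$-field containing $(\sigma_{-x},\sigma'_{-x})$.

If $\ell$ has gradient $y$, then $\mathrm{Var}(\ell)\le n|y|^2$ and $\mathcal E(\ell)\ge e^{-2b}|y|^2/n$. Moreover,
$$\mathcal E(\ell)\le2\mathcal E(f)+2\|g\|^2\le6\mathcal E(f)/\rho .$$
Hence $\mathrm{Var}(f)=\|g\|^2+\mathrm{Var}(\ell)\le8e^{2b}n^2\mathcal E(f)/\rho$. ∎

*Proof of Theorem 1.3(i).* In this regime the linear Glauber dynamics mixes exponentially slowly: there is $c'>0$ such that $\mathrm{gap}\le e^{-c'n}$ with high probability ([13]; see also [16]). Apply Proposition 6.1 with $b=\Delta\beta$ and $\rho=e^{-c'n/2}$. ∎

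### 6.2 Metastability in the Curie–Weiss model

*Proof of Theorem 1.3(ii).* Let $M=\frac1n\sum_x\sigma_x$. In this proof all fields are constant and are identified with real numbers. By Stirling's formula, $\mu_h(M=z)$ is proportional to $\exp(n\psi_h(z)+O(\log n))$, where
$$\psi_h'(z)=\beta z+h-\operatorname{artanh}z .$$
Let $\pm z_*$ be the maximisers of $\psi_0$, and let $\omega:=\min_{[z_*/4,\,z_*/2]}\psi_0'>0$.

*The initial law.* Fix a small $h\in(0,\omega/4)$. Then $\psi_h$ has unique maximisers $z_+$ on $[0,1]$ and $z_-$ on $[-1,0]$. They satisfy $|z_\pm|>z_*/2$ and $|z_++z_-|<z_*$, and they differ from $\pm z_*$. Set
$$p_0:=\tfrac12\mu_h(\cdot\,|M>0)+\tfrac12\mu_h(\cdot\,|M\le0),\qquad p_t:=T_{\rm G}^tp_0 .$$
Under $p_0$, the variable $M$ concentrates exponentially around $\{z_-,z_+\}$.

By symmetry and uniqueness, $\pi_{p_0}$ has a constant field $h_n$. We claim that $h_n\to0$. Otherwise $|\pi_{p_0}[M]|$ would exceed $z_*$ along a subsequence, whereas $p_0[M]\to(z_++z_-)/2$. So under $\pi_{p_0}$ the variable $M$ concentrates around $\{-z_*,z_*\}$, and
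$$\|p_0-\pi_{p_0}\|_{\rm TV}\to1.\tag{6.1}$$

*The drift.* The laws $p_t$ are exchangeable. They are the time marginals of an inhomogeneous Markov chain, which picks a uniform site $x$ and changes $\sigma_x$ from $-a$ to $a$ with probability $r_t^a((J\sigma)_x)$, where
$$r_t^a(m):=p_t\big[\mathbf 1_{\sigma_x=a}\,\gamma_{m-(J\sigma)_x}(a)\big].$$
For $|m|\le\beta$ and large $n$, these functions are uniformly Lipschitz. They are bounded away from zero, since the marginals are conserved. Also $|r_t^a-r_0^a|\le\|p_t-p_0\|_{\rm TV}$.

Unless $|M|\le2/n$, the $p_0$-law of $\sigma_x$ given $\sigma_{-x}$ is $\gamma_{(J\sigma)_x+h}$. Hence, uniformly in $|m|\le\beta$,
$$r_0^a(m)=p_0\big[\gamma_{(J\sigma)_x+h}(a)\,\gamma_{m-(J\sigma)_x}(a)\big]+o(1),\qquad\frac{r_0^+(m)}{r_0^-(m)}=e^{2(m+h)+o(1)}.$$

Suppose that $\|p_t-p_0\|_{\rm TV}\le\eta$, and recall that $(J\sigma)_x=\beta M+O(1/n)$. At $M=z$, the ratio of the probabilities of an upward and a downward step of $M$ is then
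$$\frac{1-z}{1+z}\,e^{2(\beta z+h)+O(\eta)+o(1)}=e^{2\psi_0'(z)+2h+O(\eta)+o(1)}.$$
Fix $\eta$ small and take $n$ large. When $z_*/4\le|M|\le z_*/2$, a step away from zero is at least $e^\omega$ times as likely as a step towards zero. So $e^{-\omega n|M|/2}$ is a supermartingale while $|M|$ stays in this interval.

Apply optional stopping after each entry into the interval from above, and take a union bound over the entry times. This gives $c_1>0$ such that
$$\big|p_t(M>0)-\tfrac12\big|\le(t+1)e^{-c_1n},\tag{6.2}$$
provided that $\|p_k-p_0\|_{\rm TV}\le\eta$ for all $k<t$.

*The bootstrap.* The function $\log(p_0/\mu_h)$ is constant on $\{M>0\}$ and on $\{M\le0\}$, with values of size $O(n)$. By (3.3), $H(p_t|\mu_h)\le H(p_0|\mu_h)$. Whenever (6.2) holds, it follows that
$$H(p_t|p_0)\le(p_0-p_t)\big[\log(p_0/\mu_h)\big]\le Cn(t+1)e^{-c_1n}.$$
For $t\le e^{c_1n/2}$, the right side tends to zero uniformly. By Pinsker's inequality and induction on $t$, the proviso in (6.2) holds throughout this range, and $\|p_t-p_0\|_{\rm TV}\to0$ uniformly there. Together with (6.1), this proves the theorem. ∎

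## 7 Conclusion

The nonlinear Ising dynamics inherit the entropy inequalities of the linear theory, provided these hold uniformly in the external fields. Freezing the collision partner produces a linear chain whose fields are in general not those of the equilibrium. Conservation of the marginals allows us to measure the entropy decrease against those fields without loss.

For the Glauber dynamics on graphs of maximal degree $\Delta$, this locates the transition exactly. The contraction rate is at least of order $1/n$ below the uniqueness threshold, at least inverse polynomial at the threshold, and can be exponentially small above it. For the Curie–Weiss model, the same three regimes occur for the convergence time itself.

Two questions about the block dynamics are not answered here. We have not treated low temperatures. Also, for marginals arbitrarily close to $0$ or $1$, we obtain $O(\log^2n)$ steps on graphs of bounded degree, whereas [7] gives $O(\log n)$ for very weak interactions. By Remark 5.5, a constant one-step contraction of $\mathcal I$ is not available to close this gap.

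## A On stochastic localisation

We prove Theorem 2.3 following [8], in the filtering language of [11].

Let $\Gamma=\tilde J^{1/2}$ and $Z_t=t\Gamma\sigma+B_t$, where $B$ is an independent Brownian motion in $\mathbb R^V$. Given $\sigma$, the density of $Z_{[0,t]}$ with respect to Wiener measure is
$$\exp\Big(\langle\Gamma Z_t,\sigma\rangle-\tfrac t2\langle\sigma,\tilde J\sigma\rangle\Big).$$
So the $R$-law of $\sigma$ given $Z_{[0,t]}$ is $\nu_t=\mu_{(1-t)J,\,h+\Gamma Z_t}$. Let $q_t$ be the corresponding $P$-law, and put $\phi(t):=\mathbb E_PH(q_t|\nu_t)$. Then $\phi(0)=H(p|\mu_h)$. At time $1$ both conditional laws depend only on $Y=\Gamma Z_1$, so $\phi(1)=\mathsf H(\sigma|Y)$.

In its own filtration, $Z$ is a Brownian motion with bounded drift $\Gamma q_t[\sigma]$ under $P$, and with drift $\Gamma\nu_t[\sigma]$ under $R$. By (E1) and Girsanov's theorem,
$$\phi(0)-\phi(t)=\frac12\int_0^t\mathbb E_P\big|\Gamma(q_u[\sigma]-\nu_u[\sigma])\big|^2\,du .$$
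By (2.1) and (E3), optimised over $y$,
$$|q_u[\sigma]-\nu_u[\sigma]|^2\le2\chi_{1-u}\,H(q_u|\nu_u).$$
Thus $\phi'(t)\ge-\lambda\chi_{1-t}\phi(t)$ almost everywhere, and $\phi(0)\le K\phi(1)$. This is the first inequality.

For the second, recall that under $R$ the spins are independent given $Y$. By (E1) and (E2),
$$\mathsf H(\sigma|Y)\le\sum_j\mathsf H(\sigma_{V_j}|Y,\sigma_{V\setminus V_j})\le\sum_j\mathsf H(\sigma_{V_j},Y|\sigma_{V\setminus V_j})=\sum_j\mathsf H(\sigma_{V_j}|\sigma_{V\setminus V_j}).$$
The final equality holds because $Y$ is an observation. ∎

## B On the self-avoiding path bound

Let $L_x^V(h):=\operatorname{artanh}\mu_h[\sigma_x]$. Let $y_1,\dots,y_k$ be the neighbours of $x$, and write $J_i=J_{xy_i}$. If $\mathcal Z$ is the partition function on $V\setminus\{x\}$, then
$$e^{2L_x^V(h)}=e^{2h_x}\,\frac{\mathcal Z(h+\sum_iJ_i\mathbf e_{y_i})}{\mathcal Z(h-\sum_iJ_i\mathbf e_{y_i})}.$$
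Changing the signs one at a time gives Weitz's recursion:
$$L_x^V(h)=h_x+\sum_i\frac12\log\frac{\cosh(L_i+J_i)}{\cosh(L_i-J_i)},\qquad L_i:=L_{y_i}^{V\setminus\{x\}}\Big(h+\sum_{j<i}J_j\mathbf e_{y_j}-\sum_{j>i}J_j\mathbf e_{y_j}\Big).$$
The derivative of the $i$-th term with respect to $L_i$ has modulus at most $\tanh|J_i|$. By induction on $|V|$, the quantity $|\partial L_x^V/\partial h_y|$ is bounded by the right side of (2.2). Since $\mathrm{Cov}_{\mu_h}(\sigma_x,\sigma_y)=\partial_{h_y}\tanh L_x^V$, this proves (2.2). ∎

## References

[1] M. Aizenman, D. Barsky, R. Fernández, The phase transition in a general class of Ising-type models is sharp, *J. Stat. Phys.* 47 (1987).

[2] N. Anari, V. Jain, F. Koehler, H. T. Pham, T.-D. Vuong, Entropic independence: optimal mixing of down-up random walks, *STOC* (2022).

[3] R. Bauerschmidt, T. Bodineau, A very simple proof of the LSI for high temperature spin systems, *J. Funct. Anal.* 276 (2019).

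[4] R. Bauerschmidt, B. Dagallier, Log-Sobolev inequality for near critical Ising models, *Comm. Pure Appl. Math.* 77 (2024).

[5] P. Caputo, M. Morellini, Kac's program and relative entropy decay for nonlinear spin-exchange dynamics, preprint (2025).

[6] P. Caputo, A. Sinclair, Entropy production in nonlinear recombination models, *Bernoulli* 24 (2018).

[7] P. Caputo, A. Sinclair, Nonlinear dynamics for the Ising model, *Comm. Math. Phys.* 405 (2024).

[8] Y. Chen, R. Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, *FOCS* (2022).

[9] P. Diaconis, L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, *Ann. Appl. Probab.* 6 (1996).

[10] J. Ding, J. Song, R. Sun, A new correlation inequality for Ising models with external fields, *Probab. Theory Related Fields* 186 (2023).

[11] A. El Alaoui, A. Montanari, An information-theoretic view of stochastic localization, *IEEE Trans. Inform. Theory* 68 (2022).

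[12] R. Eldan, F. Koehler, O. Zeitouni, A spectral condition for spectral gap: fast mixing in high-temperature Ising models, *Probab. Theory Related Fields* 182 (2022).

[13] A. Gerschenfeld, A. Montanari, Reconstruction for models on random graphs, *FOCS* (2007).

[14] R. Holley, D. Stroock, Logarithmic Sobolev inequalities and stochastic Ising models, *J. Stat. Phys.* 46 (1987).

[15] N.-T. Le, L. Miclo, Swarm dynamics for global optimisation on finite sets, arXiv:2404.09572 (2024).

[16] E. Mossel, A. Sly, Exact thresholds for Ising–Gibbs samplers on general graphs, *Ann. Probab.* 41 (2013).

[17] Y. Rabani, Y. Rabinovich, A. Sinclair, A computational view of population genetics, *Random Structures Algorithms* 12 (1998).

[18] D. Weitz, Counting independent sets up to the tree threshold, *STOC* (2006).
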